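\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}{\vskip6pt\noindent{\it Remark.}}{\hfill$\blacksquare$\vskip6pt}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\fr}{\mathbf{e}}
\newcommand{\nab}{\widehat{\nabla}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\tY}{\widetilde{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sffamily A characterization of generalized K\"ahler\\ instanton moduli spaces}
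\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the moduli space of instantons over a compact four-manifold, with its reduced generalized metric, is generalized K\"ahler if and only if the four-manifold is generalized K\"ahler of even type. This holds for every simple structure group and every nonempty moduli space except the one of lowest instanton number, where it can fail; for $Sp(n)$, $n\geq 2$, we exclude one further instanton number. In particular, the theorem of Hitchin and of Bursztyn, Cavalcanti and Gualtieri does not extend to odd type.
\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian metric $g$ and a closed 3-form $H$ on a compact oriented four-manifold $M$ induce a metric $g_{red}$ and a closed 3-form $H_{red}$ on the moduli space $\M_k$ of irreducible, unobstructed instantons of charge $k$. Bursztyn, Cavalcanti and Gualtieri \cite{BCG} construct this pair by Courant reduction. Their main theorem states that if $(g,H)$ underlies a generalized K\"ahler structure of even type, then that structure reduces as well, and gives the generalized K\"ahler structure on $\M_k$ found by Hitchin \cite{Hi}. Our goal is to determine all the pairs $(g,H)$ for which $(g_{red},H_{red})$ is generalized K\"ahler.

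Results of the same kind are known for K\"ahler and hyper-K\"ahler metrics \cite{It,DK}, strong KT structures \cite{LT}, and strong HKT and generalized hyper-K\"ahler structures \cite{MV}. Wang \cite{Wa} revisited the reduction in terms of Bismut connections, and Witten \cite{Wi} and Papadopoulos \cite{Pa} found further structures which descend. All of these theorems pass from $M$ to $\M_k$, and those involving two complex structures assume that both induce the same orientation. To our knowledge, no converse has been proved. Nor has the case of odd type been decided, in which the two orientations are opposite \cite{AG}.

In this paper we prove the converse. Let the structure group $G$ be simple, and put $\ell=1$, unless $\Gg=\mathfrak{sp}(n)$ with $n\geq2$, in which case put $\ell=2$. Theorem~\ref{thm:main} says the following.
\begin{quote}\it
If $\M_{k-\ell}$ is nonempty, then $(\M_k,g_{red},H_{red})$ is generalized K\"ahler if and only if $(g,H)$ underlies an even generalized K\"ahler structure inducing the orientation of $M$.
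\end{quote}
No complex structure on $M$ is assumed, and the structure on $\M_k$ is not assumed to arise by reduction. The proof gives converses to the theorems on K\"ahler, hyper-K\"ahler, strong KT and strong HKT metrics as well. The lowest nonempty moduli space must be excluded (Example~\ref{ex:sharp}), so the range of $k$ is optimal whenever $\ell=1$, and in particular for all $SU(n)$. For $\mathfrak{sp}(n)$, $n\geq2$, we leave the second lowest moduli space undecided.

To outline the argument, recall that a generalized K\"ahler structure provides a parallel complex structure $J$ for each of the two Bismut connections. We glue an instanton of small scale $\lambda$ to a fixed background at a point $x\in M$. The tangent space to $\M_k$ then contains an approximate copy of the quaternionic vector space of $L^2$ deformations of the instanton on $\R^4$. We show that, on a certain subspace, $J$ must approach multiplication by a unit imaginary quaternion, that is, by a complex structure on $T_xM$. For $\Gg\neq\mathfrak{su}(2)$ this is forced by the curvature of $\M_k$, which grows like $\lambda^{-2}$. For $\mathfrak{su}(2)$ it is forced by the holonomy of a short loop, together with the irreducibility of the background. We then move $x$, and find that parallel transport on $\M_k$ reproduces the Bismut connection of $M$.

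The idea of recovering $M$ from the ends of the moduli space goes back to Donaldson. For the $L^2$ metric it was developed by Groisser and Parker \cite{GP2} and Groisser \cite{Gr}, who showed that the charge one moduli space over a simply connected definite manifold has a rescaled copy of $(M,g)$ as a totally geodesic boundary. More general ends were studied by Feehan \cite{Fe}. Our gluing construction is a version of that of Taubes \cite{Ta1,Ta2}. We include it because we need specific rates of convergence.

Section~\ref{sec:bismut} describes the Bismut connections of $M$ and of $\M_k$. Section~\ref{sec:conc} constructs concentrated instantons and computes curvature and parallel transport along them. In Section~\ref{sec:main} we prove the main theorem and apply it to structures of odd type.

\section{Generalized K\"ahler structures and Bismut connections}\label{sec:bismut}

\subsection{Bismut connections}

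Let $g$ be a metric and $H$ a closed 3-form on a manifold. As in \cite{BCG}, we use the Courant bracket $[X+\xi,Y+\eta]=[X,Y]+\mathcal{L}_X\eta-i_Yd\xi-i_Yi_XH$ and the generalized metric with eigenbundles $V_\pm=\{X\pm gX\}$. The {\it Bismut connections} are
\[
\nabla^\pm_XY=\nabla_XY\mp\tfrac12 g^{-1}H(X,Y,\cdot),
\]
where $\nabla$ is the Levi-Civita connection. They are determined by the bracket \cite{Hi2}:
\begin{equation}\label{eq:bracket}
\text{the $V_\pm$-component of }[X\mp gX,Y\pm gY]\text{ is }\nabla^\pm_XY\pm g\nabla^\pm_XY .
\end{equation}

By Gualtieri's theorem \cite{Gu}, generalized K\"ahler structures with this generalized metric correspond to pairs $I_\pm$ of integrable orthogonal complex structures with $\nabla^\pm I_\pm=0$. We call $(g,H)$ {\it generalized K\"ahler} if such a pair exists. A $\nabla^\pm$-parallel orthogonal almost complex structure is integrable exactly when $H$ has no $(3,0)$ part, which is automatic in dimension four. In that dimension the structure is {\it even} if $I_+$ and $I_-$ induce the same orientation, and {\it odd} otherwise.

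From now on $M$ is a compact, connected, oriented four-manifold, and we identify vectors with 1-forms. Define the 1-form $\beta$ by $H\wedge a=\IP{\beta,a}\,\mathrm{vol}$. Then $d^*\beta=0$.

An oriented orthonormal frame identifies $T_xM$ with $\HH$, with its standard basis $e_0=1,e_1,e_2,e_3$. A skew endomorphism has the form $\omega a=\omega_+a+a\omega_-$ with $\omega_\pm\in\Im\HH$, and these are its self-dual and anti-self-dual parts. The left multiplications form a bundle of algebras $Q=\R\oplus\Lambda^+\subset\mathrm{End}(TM)$. Its unit imaginary elements are the orthogonal complex structures inducing the orientation of $M$, which we call {\it positive}. For vectors $v,a$, the product $v\bar a\in Q$ does not depend on the frame. We will use the identities
\begin{equation}\label{eq:quat}
\sum_i e_ia\bar e_i=\sum_i\bar e_iae_i=4\Re a,\qquad \sum_i e_iae_i=-2\bar a,\qquad \bar ve_i+\bar e_iv=2v_i .
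\end{equation}
Evaluating on basis vectors, one finds
\begin{equation}\label{eq:bismut4}
\nabla^+_va=\nabla_va+\tfrac14\Im(v\bar\beta)\,a+\tfrac14\,a\Im(\bar v\beta).
\end{equation}

\subsection{The reduced Bismut connections}

Let $G$ be a compact, connected Lie group with simple Lie algebra $\Gg$ and invariant inner product $\kappa$. Fix a $G$-bundle over the complement of a point of $M$. Its extensions $E=E_k$ over $M$ are labelled by the instanton number $k$, which runs through a coset of $\Z$. An instanton $A$ is {\it regular} if $d_A$ is injective on $\Omega^0(M,\Gg_E)$ and $d_{A+}$ maps onto $\Omega^2_+(M,\Gg_E)$. We write $\M_k$ for the moduli space of regular instantons on $E_k$. Tensors on $\M_k$ are understood as gauge-equivariant objects on the space of regular instantons, so finite stabilizers play no role. The $L^2$ inner product is written $(\cdot,\cdot)$.

We recall the reduced generalized metric from \cite[\S4.2]{BCG}. Each of the spaces
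\[
\tau_\pm=\{a\in\Omega^1(M,\Gg_E):\ d_{A+}a=0,\ d_A^*a=\pm\IP{\beta,a}\}
\]
projects isometrically onto $(T_{[A]}\M_k,g_{red})$. The eigenbundles of the reduced generalized metric are $\{a\pm(a,\cdot):a\in\tau_\pm\}$, and the reduced bracket is induced by the untwisted Courant bracket of the affine space of connections. We identify $T\M_k$ with $\tau_+$, and for $X\in\tau_+$ we write $X^-=X+d_A\gamma$ for its representative in $\tau_-$. Changing the sign of $H$ exchanges the two Bismut connections, both on $M$ and on $\M_k$. It is therefore enough to study the connection $\nabla^+$ of $(g_{red},H_{red})$, which we denote by $\nab$.

For any connection $A$, define $D=D_A:\Omega^1(M,\Gg_E)\to\Omega^0(M,Q\otimes\Gg_E)$ and its adjoint by
\begin{equation}\label{eq:D}
Da=\sum_ie_i\overline{\nabla_ia}+\IP{\beta,a},\qquad D^*\phi=-\sum_i\overline{\nabla_i\phi}\,e_i+(\Re\phi)\beta ,
\end{equation}
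where $\nabla$ is coupled to $A$. Identify the self-dual part of a 2-form $F$ with $F_+=\sum_{i<j}e_i\bar e_jF_{ij}$. Then $\Re Da=-d_A^*a+\IP{\beta,a}$ and $\Im Da=d_{A+}a$, so that $\tau_+=\ker D$. We have
\[
D_{A+b}\,a=D_Aa+b\bullet a,\qquad\text{where}\quad b\bullet a=\sum_{i,j}e_i\bar e_j\otimes[b_i,a_j].
\]
The real part of $b\bullet a$ is antisymmetric in $a,b$, and the imaginary part is symmetric.

Put $L=(d_A^*+i_\beta)d_A$. Since $d^*\beta=0$, we have $(L\gamma,\gamma)=\|d_A\gamma\|_2^2$. As $L$ has index zero, it is invertible when $d_A$ is injective, and the same holds with $-\beta$ in place of $\beta$. It follows that an instanton is regular exactly when $d_A$ and $D^*$ are injective. In that case we put $\Gamma=(DD^*)^{-1}$, so that $\Pi=1-D^*\Gamma D$ is the orthogonal projection onto $\tau_+$.

The next proposition is the instanton case of the reduction of Bismut connections studied in \cite{Wa}. For $H=0$, part (b) is the curvature formula of \cite{GP1,It}.

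\begin{proposition}\label{prop:conn}\
\begin{itemize}
\item[(a)] Let $A_t$ be a path of regular instantons, with velocity $X^-=\dot A+d_A\gamma\in\tau_-$, and let $Y_t\in\tau_+$. Then
\begin{equation}\label{eq:conn}
\nab_tY=\Pi(\dot Y+[Y,\gamma])=\dot Y+[Y,\gamma]+D^*\Gamma(X^-\bullet Y).
\end{equation}
\item[(b)] For $X,X'\in\tau_-$ and $Y,Z\in\tau_+$, the curvature of $\nab$ is
\begin{equation}\label{eq:curv}
\begin{split}
(\widehat R(X,X')Y,Z)={}&(\Gamma(X'\bullet Y),X\bullet Z)-(\Gamma(X\bullet Y),X'\bullet Z)\\
&-2(L^{-1}\Re(X\bullet X'),\Re(Y\bullet Z)).
\end{split}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be gauge-invariant sections of $\tau_-$ and $\tau_+$. The Bismut connections of the space of connections are both the flat derivative $\partial$. Apply \eqref{eq:bracket} there and on $\M_k$, and pair with $Z+(Z,\cdot)$ for $Z\in\tau_+$. This gives $\nab_XY=\Pi\,\partial_XY$. Gauge invariance means that $\partial_{d_A\gamma}Y=[Y,\gamma]$, and differentiating $DY=0$ gives $D\partial_XY=-X\bullet Y$. This proves (a).

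By (a), the second fundamental form of the subbundle $\tau_+$ is $-D^*\Gamma(X\bullet Y)$, and the Gauss equation gives the first two terms of \eqref{eq:curv}. The remaining term is $([Y,\theta],Z)=-(\theta,\Re(Y\bullet Z))$, where $d_A\theta$ is the vertical part, relative to $\tau_-$, of $\partial_XX'-\partial_{X'}X$. Differentiating $(d_A^*+i_\beta)X'=0$ gives $(d_A^*+i_\beta)\partial_XX'=\Re(X\bullet X')$. Hence $L\theta=2\Re(X\bullet X')$.
\end{proof}

\section{Concentrated instantons}\label{sec:conc}

\subsection{The model on $\R^4$}

The standard $Sp(1)$ instanton is given on $\HH\setminus\{0\}$ by
\begin{equation}\label{eq:bpst}
B=\frac{\Im(y\,d\bar y)}{|y|^2(1+|y|^2)},
\end{equation}
and it extends over the origin after the gauge transformation $y/|y|$. We regard it as a $G$-instanton through an inclusion $\mathfrak{su}(2)\subset\Gg$, chosen as follows. If $\Gg=\mathfrak{su}(2)$, we take the identity. If $\Gg=\mathfrak{sp}(n)$ with $n\geq2$, we take $\mathfrak{su}(2)\subset\mathfrak u(2)\subset\mathfrak{sp}(2)\subset\Gg$. In all other cases the long roots of $\Gg$ contain a system of type $A_2$, and we take $\mathfrak{su}(2)\subset\mathfrak u(2)\subset\mathfrak{su}(3)\subset\Gg$. The instanton number of $B$ is then the number $\ell$ of the introduction.

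Let $V$ be the $L^2$ kernel of $D_B$ on $\R^4$, with $\beta=0$. Left multiplication makes $V$ a vector space over $\HH$. The operator $D_B$ is a coupled Dirac operator, and by conformal invariance elements of $V$ correspond to harmonic spinors on $S^4$ (see \cite{AHS} and \cite[\S3.3]{DK}). So $V$ is finite dimensional, and
\begin{equation}\label{eq:decay}
|Y|=O(|y|^{-3}),\qquad|\nabla Y|=O(|y|^{-4})\qquad\text{for }Y\in V.
\end{equation}
By the index theorem, each nontrivial $\mathfrak{su}(2)$-submodule of $\Gg$ contributes a nonzero summand to $V$, and $\dim_\R V=8$ if $\Gg=\mathfrak{su}(2)$.

We have $D_BD_B^*=\nabla^*\nabla$. By the Kato and Sobolev inequalities, this operator has a symmetric, positive definite inverse
\[
\Gamma_0:L^{4/3}\to\{\phi\in L^4:\nabla\phi\in L^2\}.
\]
Define a tensor $R$ on $V$ by the right hand side of \eqref{eq:curv}, with $\Gamma_0$ in place of both $\Gamma$ and $L^{-1}$.

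\begin{lemma}\label{lem:model}
If $\Gg\neq\mathfrak{su}(2)$, there is a nonzero $\HH$-subspace $W\subset V$ such that every $\HH$-linear endomorphism of $W$, extended by zero on $W^\perp$, is a polynomial without constant term in the operators $R(X,X')$.
\end{lemma}

\begin{proof}
The tensor $R$ is skew in $X,X'$ and in $Y,Z$. It also satisfies the Bianchi identity. Indeed, in the cyclic sum over $X,X',Y$, the imaginary parts of the products cancel by symmetry, and the real parts contribute one and the same sum with coefficients $1,1,-2$. Each $R(X,X')$ is $\HH$-linear, because $X\bullet qY=(X\bullet Y)\bar q$ and $qY\bullet qZ=q(Y\bullet Z)\bar q$ for unit quaternions $q$.

We claim that $R\neq0$. Both $\mathfrak{su}(3)$ and $\mathfrak{sp}(2)$ have a Hermitian symmetric decomposition $\mathfrak u(2)\oplus\mathfrak m$. Thus $[\mathfrak m,\mathfrak m]\subset\mathfrak u(2)$, and some central $\nu\in\mathfrak u(2)$ has $\mathrm{ad}_\nu^2=-1$ on $\mathfrak m$. Since $\mathfrak{su}(2)$ acts nontrivially on $\mathfrak m$, there is a nonzero $X\in V$ with values in $\mathfrak m$. Put $X'=[\nu,X]\in V$. As $\nu$ commutes with $[\mathfrak m,\mathfrak m]$, we have $X'\bullet X=-X\bullet X'$ and $X'\bullet X'=X\bullet X$. So all three terms of $(R(X,X')X',X)$ are nonnegative. The last is positive, since $\kappa(\Re(X\bullet X'),\nu)=|X'|^2$.

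The rest is the usual algebraic de Rham decomposition (cf.\ \cite{Si}). Let $W$ be an irreducible invariant subspace on which the operators $R(X,X')$ do not all vanish. By pair symmetry, $R(W,W^\perp)=0$. By the Bianchi identity, $R(W,W)$ annihilates $W^\perp$ and $R(W^\perp,W^\perp)$ annihilates $W$. So the algebra generated by $R(W,W)$ acts irreducibly on $W$ and by zero on $W^\perp$. The images of its elements span $W$, which is therefore an $\HH$-subspace. The commutant of the algebra on $W$ is a real division algebra containing $\HH$, hence equals $\HH$. By the double commutant theorem, the algebra is $\mathrm{End}_\HH(W)$.
\end{proof}

If $\Gg=\mathfrak{su}(2)$, we instead put $W=\HH Y_0$, where $Y_0=i_yF^B$ is the infinitesimal dilation. Then $W^\perp$ consists of the infinitesimal translations $i_bF^B$, $b\in\R^4$. Pull-back by $y\mapsto-y$ acts as $+1$ on $W$ and as $-1$ on $W^\perp$.

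\subsection{Gluing}

Fix a regular instanton $A_\circ$ on $E_{k-\ell}$. Let $\PP$ be the compact manifold of triples $p=(x,\fr,\sigma)$, where $x\in M$, $\fr:\HH\to T_xM$ is an oriented orthonormal frame, and $\sigma$ is a point of $E_{k-\ell}$ over $x$. Fix $r_0$ smaller than the injectivity radius. On the ball of radius $r_0$ about $x$, the point $p$ determines normal coordinates $z$ and, by radial parallel transport for $\nabla$ and $A_\circ$, a frame field and a trivialization of $E_{k-\ell}$. We use these throughout. Put
\[
r=\mathrm{dist}(x,\cdot),\qquad s=r+\lambda,
\]
where $\lambda>0$ is small. The connection form $\alpha$ of $A_\circ$ is $O(r)$. The frame field differs from the coordinate frame by $O(r^2)$, and its Levi-Civita connection form is $O(r)$. All constants below are independent of $\lambda$ and $p$.

Let $B_\lambda$ be the pull-back of $B$ by $y=z/\lambda$, and $F_\lambda$ its curvature. Then $|B_\lambda|\leq C\lambda^2r^{-1}s^{-2}$ and $|F_\lambda|\leq C\lambda^2s^{-4}$. Choose a cutoff function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\chi_0=\chi(r/r_0)$ and $\chi_\lambda=\chi(r/\lambda)$. Define
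\begin{equation}\label{eq:approx}
A'=\chi_0B_\lambda+(1-\chi_\lambda)\alpha
\end{equation}
on the punctured ball, and $A'=A_\circ$ elsewhere. This extends over $x$ as a connection on a copy of $E_k$.

The curvature $F'$ of $A'$ differs from $\chi_0F_\lambda+F^{A_\circ}$ by terms of three kinds. They have size $|B_\lambda|$ on $r\geq r_0/2$, size $|\alpha||B_\lambda|$, and size $1+|\alpha|/\lambda$ on $r\leq\lambda$. All are $O(\lambda^2s^{-2})$. The self-dual part of $F_\lambda$ with respect to $g$ is $O(r^2|F_\lambda|)$. Therefore
\begin{equation}\label{eq:error}
1+|F'|\leq Cs^{-2},\qquad|F'_+|\leq C\lambda^2s^{-2},\qquad\|F'_+\|_3\leq C\lambda^{4/3}.
\end{equation}

We write $D',\Gamma'$ for the operators of $A'$, and $\|\phi\|_{1,2}=\|\phi\|_2+\|\nabla\phi\|_2$. By Kato's inequality, $\|\phi\|_4\leq C\|\phi\|_{1,2}$ with $C$ independent of the connection. The Weitzenb\"ock formula for $DD^*$ involves only the self-dual part of the curvature. So, whenever that part is uniformly bounded,
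\begin{equation}\label{eq:W1}
DD^*\phi=\nabla^*\nabla\phi+O(|\nabla\phi|+|\phi|).
\end{equation}
The formula for $D^*D$ and \eqref{eq:error} give, for the connection $A'$,
\begin{equation}\label{eq:W2}
\|a\|_{1,2}\leq C(\|D'a\|_2+\|s^{-1}a\|_2).
\end{equation}
Following Taubes \cite{Ta2}, we also use the norm
\[
\|f\|_*=\sup_{x'\in M}\int_M\mathrm{dist}(x',\cdot)^{-2}|f|,\qquad\text{for which}\quad C^{-1}\|f\|_1\leq\|f\|_*\leq C\|f\|_3 .
\]

\begin{lemma}\label{lem:linear}
For small $\lambda$, the following estimates hold for $A'$, and also for any instanton $A'+a$ with $\|a\|_4$ sufficiently small.
\begin{itemize}
\item[(a)] $\|\phi\|_{1,2}\leq C\|D^*\phi\|_2$, and $\|\gamma\|_{1,2}\leq C\|\nabla\gamma\|_2$ for $\gamma\in\Omega^0(M,\Gg_E)$. Hence $\|\Gamma f\|_{1,2}$ and $\|L^{-1}f\|_{1,2}$ are at most $C\|f\|_{4/3}$.
\item[(b)] $\|\Gamma f\|_\infty^2+\big\||D^*\Gamma f|^2\big\|_*\leq C\|f\|_*^2$.
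\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:W1}, $\|\phi\|_{1,2}\leq C(\|D'^*\phi\|_2+\|\phi\|_2)$. If the first estimate failed for $A'$, there would be $\lambda_n\to0$, $p_n\to p$ and $\phi_n$ with $\|\phi_n\|_2=1$ and $\|D'^*\phi_n\|_2\to0$. Away from $x$, the connections converge smoothly to $A_\circ$, and a subsequence of $\phi_n$ converges locally in $L^2$. The $\phi_n$ are bounded in $L^4$, so the limit $\phi$ lies in $L^4$ and has $\|\phi\|_2=1$. It satisfies $D_{A_\circ}^*\phi=0$ away from $x$, and also weakly across $x$, because $\|d\chi(r/\varepsilon)\|_{4/3}\to0$ as $\varepsilon\to0$. This contradicts the regularity of $A_\circ$. The same argument applies to $\gamma$. Both estimates persist under perturbations of the connection which are small in $L^4$. The bounds on $\Gamma$ and $L^{-1}$ follow by pairing $f$ with $\Gamma f$ or $L^{-1}f$.

For (b), put $\phi=\Gamma f$. By \eqref{eq:W1},
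\[
(d^*d+1)|\phi|^2+|\nabla\phi|^2\leq2|f||\phi|+C|\phi|^2 .
\]
The Green function of $d^*d+1$ is bounded above and below by positive multiples of $\mathrm{dist}^{-2}$. Integrating against it, we obtain
\[
\|\phi\|_\infty^2+\big\||\nabla\phi|^2\big\|_*\leq C\|\phi\|_\infty(\|f\|_*+\|\phi\|_4).
\]
By (a), $\|\phi\|_4^2\leq C(f,\phi)\leq C\|f\|_*\|\phi\|_\infty$. These two inequalities imply (b).
\end{proof}

\begin{proposition}\label{prop:glue}
For small $\lambda$ there is a regular instanton $A=A'+a$, where $a=D'^*\phi$ and
\begin{equation}\label{eq:small}
\|a\|_4+\|\phi\|_\infty\leq C\lambda^{4/3}.
\end{equation}
It is determined gauge-equivariantly by $A'$, and depends smoothly on $p$.
\end{proposition}

\begin{proof}
The connection $A'+a$ is anti-self-dual if
\begin{equation}\label{eq:asd}
D'a+\tfrac12a\bullet a+F'_+=0 .
\end{equation}
Put $P=D'^*\Gamma'$ and $a=Pf$, so that the equation becomes $f=-F'_+-\frac12Pf\bullet Pf$. Complete the smooth sections in the norm $\|f\|=\|f\|_*+\|f\|_2$. By Lemma~\ref{lem:linear}(b) and \eqref{eq:W2}, $\|Pf\|_{1,2}\leq C\|f\|$. Together with Lemma~\ref{lem:linear}(b) and the Cauchy--Schwarz inequality, this gives $\|Pf\bullet Pf'\|\leq C\|f\|\|f'\|$. Since $\|F'_+\|\leq C\lambda^{4/3}$, the contraction principle gives a unique small solution, and $\|f\|\leq C\lambda^{4/3}$. This proves \eqref{eq:small}, with $\phi=\Gamma'f$.

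The solution is smooth by elliptic regularity \cite[\S4.4]{DK}. On H\"older spaces, the linearized equation for $f$ is a compact perturbation of the identity, and it is injective by the contraction estimate. So the implicit function theorem gives smooth dependence on $p$. Finally, $A$ is regular by Lemma~\ref{lem:linear}(a).
\end{proof}

\begin{remark}
The construction works for any inclusion $\mathfrak{su}(2)\subset\Gg$. Using a long root, we see that $\M_{k+1}$ is nonempty whenever $\M_k$ is.
\end{remark}

\subsection{Tangent vectors and curvature}

From now on $D,\Gamma,L,\Pi$ refer to the instanton $A$ of Proposition~\ref{prop:glue}. For $Y\in V$, define 1-forms on $M$, by their components in the frame field, as
\[
Y_\lambda=\chi_0\,\lambda^{-2}Y(z/\lambda),\qquad\tY=mY_\lambda,\qquad\text{where }m=1-\tfrac14z\,\overline{\beta(x)} .
\]
By \eqref{eq:decay}, $|Y_\lambda|\leq C\lambda s^{-3}$ and $|\nabla Y_\lambda|\leq C\lambda s^{-4}$. Hence $\|Y_\lambda\|_2\to\|Y\|_2$, $\|Y_\lambda\|_4\leq C/\lambda$ and $\|Y_\lambda\|_{4/3}\to0$.

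We write $\equiv$ for equality up to a pointwise error $O(\lambda s^{-2})$. Such an error is $O(\lambda^{1/3})$ in $L^3$. It absorbs terms of size $r|Y_\lambda|+r^2|\nabla Y_\lambda|$, as well as those containing $d\chi_0$. So, modulo $\equiv$, first derivatives of $\tY$ may be computed with the flat metric and the connection $B_\lambda$, and $\beta$ may be treated as a constant. The factor $m$ is chosen so that, by \eqref{eq:quat},
\begin{equation}\label{eq:almost}
D'\tY\equiv-\tfrac14\sum_ie_i\overline{Y_\lambda}\,\beta\,\bar e_i+\IP{\beta,Y_\lambda}=0 .
\end{equation}
Thus $D\tY=D'\tY+a\bullet\tY$ is $O(\lambda^{1/3})$ in $L^{4/3}$. We define
\[
\iota=\iota_p:V\to\tau_+,\qquad\iota Y=\Pi\tY .
\]
By Lemma~\ref{lem:linear}(a),
\begin{equation}\label{eq:iota}
\|\iota Y-Y_\lambda\|_2\leq C\lambda^{1/3},\qquad\text{and so}\quad\iota^*\iota\to1\ \text{ as }\lambda\to0 .
\end{equation}

\begin{lemma}\label{lem:limit}
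Every $Z\in\tau_\pm$ satisfies $\|sZ\|_4\leq C\|Z\|_2$. Fix $p$, let $\lambda\to0$ along a sequence, and let $Z\in\tau_\pm$ be bounded in $L^2$. Put $\hat Z(y)=\lambda^2Z(\lambda y)$ for $|y|<r_0/\lambda$, and $\hat Z=0$ elsewhere. Then, along a subsequence, $\hat Z$ converges in $L^4(\R^4)$ to some $Z_\infty\in V$. If $Z\in\tau_+$, then $Z_\infty=\lim\iota^*Z$, and $Z^-$ has the same limit as $Z$.
\end{lemma}

\begin{proof}
We have $D'Z=-a\bullet Z+O(|Z|)$. So \eqref{eq:W2} gives $\|sZ\|_{1,2}\leq C(\|Z\|_2+\|a\|_4\|sZ\|_4)$, and hence $\|sZ\|_{1,2}\leq C\|Z\|_2$. This proves the first claim.

It follows that $\hat Z$ is bounded in $L^2(\R^4)$ and locally in $L^2_1$. A subsequence therefore converges locally in $L^2$ to some $Z_\infty\in L^2$. After rescaling, the coefficients of $D'$ converge to those of $D_B$ on compact sets, and $D'\hat Z\to0$ locally in $L^2$ by \eqref{eq:small}. Thus $Z_\infty\in V$, and the interior elliptic estimate for $\hat Z-Z_\infty$ gives local convergence in $L^2_1$, hence in $L^4$. The convergence is global, since $\|\hat Z\|_{L^4(|y|\geq\rho)}\leq\rho^{-1}\|sZ\|_4$.

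For $Y\in V$, both $(Z,\tY)$ and $(Z,\iota Y)$ tend to $(Z_\infty,Y)$. If $Z\in\tau_+$, this shows that $\iota^*Z\to Z_\infty$. Moreover $Z^--Z=d_A\gamma$ with $\|\gamma\|_4\leq C$, by Lemma~\ref{lem:linear}(a), and so
\[
(Z^--Z,\tY)=(\gamma,\IP{\beta,\tY}-\Re D\tY)\to0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:curv}
For fixed $p$ and $X,X'\in V$, as $\lambda\to0$,
\[
\lambda^2\widehat R(\iota X,\iota X')-\iota R(X,X')\iota^*\to0
\]
in the operator norm of $\tau_+$.
\end{proposition}

\begin{proof}
Take a sequence $\lambda\to0$ and unit vectors $Y,Z\in\tau_+$, and pass to a subsequence as in Lemma~\ref{lem:limit}. The limits of $(\iota X)^-$ and $(\iota X')^-$ are $X$ and $X'$. It suffices to show that $\lambda^2$ times each term of \eqref{eq:curv} tends to the corresponding term of $(R(X,X')Y_\infty,Z_\infty)$.

Let $f$ be one of the products in \eqref{eq:curv}. After rescaling, its factors are bounded in $L^2$ and converge in $L^4$. Hence $\lambda^4f(\lambda y)$ converges in $L^{4/3}$ to the product $f_\infty$ of the limits. Also $\lambda\|f\|_{L^{4/3}(r\geq r_0)}\to0$. Put $\phi=\Gamma f$ or $\phi=L^{-1}f$. By Lemma~\ref{lem:linear}(a), $\lambda^2\phi(\lambda y)$ is bounded in $L^4$ and its derivative is bounded in $L^2$. Passing to the limit in the weak form of the equation, we see that any weak limit solves $\nabla^*\nabla\phi_\infty=f_\infty$, and so equals $\Gamma_0f_\infty$. For a second product $f'$ we conclude that $\lambda^2(\phi,f')\to(\Gamma_0f_\infty,f'_\infty)$.
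\end{proof}

\subsection{Parallel transport}

Let $p(t)=(x,\fr,\sigma)$, $0\leq t\leq1$, be a smooth path in $\PP$. Constants may now depend on the path. Put
\[
v=\fr^{-1}\dot x,\qquad\omega=\fr^{-1}\nabla_t\fr,\qquad\varpi=\fr^{-1}\nabla^+_t\fr,\qquad\zeta=A_\circ(\dot\sigma)\in\Gg .
\]
By \eqref{eq:bismut4},
\begin{equation}\label{eq:varpi}
\varpi_+=\omega_++\tfrac14\Im(v\bar\beta),\qquad\varpi_-=\omega_-+\tfrac14\Im(\bar v\beta).
\end{equation}
At a fixed point of $M$, the frame field rotates with angular velocity $\omega+O(r)$, and
\[
\dot z=-w+O(r^2),\qquad\text{where }w=v+\omega z .
\]

Formula \eqref{eq:approx} also defines a connection $\mathbb A$ over $[0,1]\times M$. For this we pull back $B_\lambda$ by the $t$-dependent map $z$, and let $\alpha$ be the connection form of the pull-back of $A_\circ$ in the $t$-dependent trivialization, so that $\alpha(\partial_t)=\zeta+O(r)$. We identify the bundles for different $t$ by parallel transport for $\mathbb A$. Thus $t$-derivatives are covariant derivatives for $\mathbb A$.

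\begin{lemma}\label{lem:velocity}
The velocity $X^-=\dot A+d_A\gamma\in\tau_-$ of the path of instantons satisfies
\[
\|X^-\|_2\leq C(|v|+\lambda),\qquad\|\gamma\|_{1,2}\leq C\lambda\,(|\varpi_-|+|\zeta|+\lambda^{1/3}).
\]
\end{lemma}

\begin{proof}
We have $\dot A'=i_{\partial_t}F^{\mathbb A}$. The computation preceding \eqref{eq:error}, now with $|\alpha|\leq C(|\zeta|+r)$, gives
\[
\dot A'=-\chi_0\,i_wF_\lambda+O(\lambda^2s^{-2}+|\zeta|\lambda^2s^{-3}).
\]
In particular $\|\dot A'\|_2\leq C(|v|+\lambda)$. Differentiating any term of $F'_+$ in $t$ costs at most a factor $s^{-1}$. So $|\dot F'_+|\leq C\lambda^2s^{-3}$, which is $O(\lambda^{4/3})$ in $L^{4/3}$.

Next we estimate $\dot a$. Since $a=D'^*\phi$, we have $\|\dot a-D'^*\dot\phi\|_2\leq C\|\dot A'\|_2\|\phi\|_\infty\leq C\lambda^{4/3}$. Differentiating \eqref{eq:asd} gives
\[
\|D'\dot a\|_{4/3}\leq C\|a\|_4(\|\dot A'\|_2+\|\dot a\|_2)+\|\dot F'_+\|_{4/3}\leq C\lambda^{4/3}(1+\|\dot a\|_2).
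\]
The first inequality bounds the component of $\dot a$ in $\ker D'$. The second bounds the orthogonal component $D'^*\Gamma'D'\dot a$, by Lemma~\ref{lem:linear}(a). Hence $\|\dot a\|_2\leq C\lambda^{4/3}$, and
\[
\dot A=-\chi_0\,i_wF_\lambda+b,\qquad\|b\|_2\leq C\lambda(|\zeta|+\lambda^{1/3}).
\]

Since $B$ satisfies the Yang--Mills equation,
\[
(d_A^*+i_\beta)(-\chi_0\,i_wF_\lambda)=\chi_0\Big(\sum_iF_\lambda(\omega e_i,e_i)-F_\lambda(v,\beta)\Big)+O(\lambda^2s^{-3}+|a||F_\lambda|).
\]
By anti-self-duality and \eqref{eq:varpi}, the expression in large parentheses equals $\sum_iF_\lambda(e_i\varpi_-,e_i)$. As $\|F_\lambda\|_{4/3}\leq C\lambda$, the right hand side has $L^{4/3}$ norm at most $C\lambda(|\varpi_-|+\lambda^{1/3})$. Now pair the equation $L\gamma=-(d_A^*+i_\beta)\dot A$ with $\gamma$, and integrate the term containing $b$ by parts. Lemma~\ref{lem:linear}(a) gives the bound on $\gamma$, and the bound on $X^-$ follows.
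\end{proof}

Define an endomorphism $K$ of $\Gg_E$-valued 1-forms on the ball by
\[
KY=-Y\varpi_-+[(1-\chi_\lambda)\zeta-\gamma,\,Y].
\]
It is pointwise skew, and it commutes with left multiplication by $\HH$. By Lemma~\ref{lem:velocity},
\begin{equation}\label{eq:K}
\|KY_\lambda\|_2\leq C(|\varpi_-|+|\zeta|+\lambda^{1/3}).
\end{equation}

\begin{theorem}[Parallel transport]\label{thm:transport}
For $Y\in V$ we have, uniformly in $t$,
\[
\big\|\nab_t(\iota Y)-\Pi(\varpi_++K)Y_\lambda\big\|_2\leq C\lambda^{1/3}.
\]
\end{theorem}

\begin{proof}
Let $Z_t\in\tau_+$ be a parallel unit vector field along the path. Since $(\iota Y,Z)=(\tY,Z)$, formula \eqref{eq:conn} gives
\begin{equation}\label{eq:pair}
(\nab_t(\iota Y),Z)=(\partial_t\tY+[\tY,\gamma],Z)-(\Gamma D\tY,X^-\bullet Z).
\end{equation}
To estimate the last term, write $D\tY=D'\tY+a\bullet\tY$. By Lemma~\ref{lem:linear}, it is at most
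\[
C\|D'\tY\|_3\|X^-\|_2\|Z\|_2+C\|a\|_4\|\tY\|_2\|X^-\|_2\|Z\|_4 .
\]
This is $O(\lambda^{1/3})$, by \eqref{eq:almost}, \eqref{eq:small} and the bound $\|Z\|_4\leq C/\lambda$ of Lemma~\ref{lem:limit}.

Differentiating in turn the frame field, the factor $m$ and $Y_\lambda$, we find
\[
\partial_t\tY\equiv\omega_+Y_\lambda+Y_\lambda\omega_-+\tfrac14v\bar\beta\,Y_\lambda-m\nabla_wY_\lambda+(1-\chi_\lambda)[\zeta,Y_\lambda].
\]
The term $m\nabla_wY_\lambda$ has norm of order $1/\lambda$, but its leading part lies in the image of $D^*$. To see this, put $\psi=w\,\overline{\tY}$. By \eqref{eq:D}, \eqref{eq:quat} and the equation $\sum_i(\nabla_iY)\bar e_i=0$,
\begin{align*}
D'^*\psi&\equiv-\sum_im(\nabla_iY_\lambda)\bar we_i-\sum_iY_\lambda\,\overline{\omega e_i}\,e_i+\tfrac14\sum_ie_i\bar\beta\,Y_\lambda\bar v\,e_i+\Re(v\overline{Y_\lambda})\beta\\
&\equiv-2m\nabla_wY_\lambda+4Y_\lambda\omega_--\tfrac12v\overline{Y_\lambda}\beta+\tfrac12(v\overline{Y_\lambda}+Y_\lambda\bar v)\beta\\
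&=-2m\nabla_wY_\lambda+4Y_\lambda\omega_-+\tfrac12Y_\lambda\bar v\beta .
\end{align*}
Subtract half of this from $\partial_t\tY$. The real parts of $v\bar\beta$ and $\bar v\beta$ cancel, and \eqref{eq:varpi} gives
\[
\partial_t\tY-\tfrac12D'^*\psi\equiv\varpi_+Y_\lambda-Y_\lambda\varpi_-+(1-\chi_\lambda)[\zeta,Y_\lambda].
\]
Since $DZ=0$, we have $|(D'^*\psi,Z)|\leq C\|a\|_4\|\psi\|_4\leq C\lambda^{1/3}$. Finally, $\|[\tY-Y_\lambda,\gamma]\|_2\leq C\|rY_\lambda\|_4\|\gamma\|_4\leq C\lambda$. Substituting in \eqref{eq:pair} proves the theorem.
\end{proof}

\section{Generalized K\"ahler moduli spaces}\label{sec:main}

\subsection{The characterization}

Recall that $\ell=2$ if $\Gg=\mathfrak{sp}(n)$ with $n\geq2$, and $\ell=1$ for all other simple $\Gg$.

\begin{theorem}\label{thm:main}
Let $M$ be a compact, connected, oriented four-manifold with a metric $g$ and a closed 3-form $H$, and suppose that $\M_{k-\ell}$ is nonempty. Then $\M_k$ is nonempty, and the following are equivalent.
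\begin{itemize}
\item[(a)] The reduced pair $(g_{red},H_{red})$ on $\M_k$ is generalized K\"ahler.
\item[(b)] The pair $(g,H)$ underlies an even generalized K\"ahler structure inducing the orientation of $M$.
\end{itemize}
\end{theorem}

If $k_0$ is the lowest instanton number with a nonempty moduli space, the hypothesis says that $k\geq k_0+\ell$, by the remark after Proposition~\ref{prop:glue}. The implication from (b) to (a) is the theorem of \cite{Hi,BCG}. We deduce the converse from a statement about each Bismut connection separately.

\begin{theorem}\label{thm:one}
Suppose that $\M_{k-\ell}$ is nonempty. If $\M_k$ has a $\nab$-parallel orthogonal almost complex structure, then $M$ has a $\nabla^+$-parallel positive complex structure. If $\M_k$ has two such structures which anticommute, then so does $M$.
\end{theorem}

Let $J$ be such a structure on $\M_k$. We first show that it is asymptotically a quaternion on $\iota W$. The proofs of the two theorems follow at the end of this subsection.

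\begin{lemma}\label{lem:quaternion}
For each $p\in\PP$ there are unit imaginary quaternions $u_\lambda(p)$ such that, as $\lambda\to0$,
\begin{equation}\label{eq:Ju}
J\iota Y=\iota(u_\lambda(p)Y)+o(1)\qquad\text{for all }Y\in W .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_W$ be the orthogonal projection onto $W$, and put $J_W=\pi_W\iota^*J\iota|_W$. We will show that
\begin{equation}\label{eq:commute}
[J,\iota\pi_W\iota^*]\to0,
\end{equation}
and that every subsequential limit of $J_W$ is left multiplication by a quaternion. By \eqref{eq:commute} and \eqref{eq:iota}, $J\iota=\iota J_W+o(1)$ on $W$. So every such limit has square $-1$, and the lemma follows.

Suppose first that $\Gg\neq\mathfrak{su}(2)$. Since $J$ is parallel, it commutes with the curvature operators. By Proposition~\ref{prop:curv}, Lemma~\ref{lem:model} and \eqref{eq:iota}, $[J,\iota S\iota^*]\to0$ for every $S\in\mathrm{End}_\HH(W)$. Taking $S=\pi_W$ gives \eqref{eq:commute}. Every limit of $J_W$ commutes with $\mathrm{End}_\HH(W)$, and so is a quaternion.

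Now let $\Gg=\mathfrak{su}(2)$. For unit quaternions $q,q'$, write $\fr_{q,q'}$ for the frame $y\mapsto\fr(qyq')$. We use two facts. First, pull-back by $y\mapsto qyq'$ conjugates both $B$ and $Y_0$ by $q$, as one sees from \eqref{eq:bpst}. So $p=(x,\fr,\sigma)$ and $p'=(x,\fr_{q,q'},\sigma q)$ determine the same instanton, and
\begin{equation}\label{eq:sym}
\iota_{p'}(cY_0)=\iota_p(qc\bar q\,Y_0)\qquad\text{for }c\in\HH .
\end{equation}
Second, consider a path of the form $(x(t),\fr(t)_{q(t),1},\sigma(t))$, where $\fr(t)$ is $\nabla^+$-parallel, $\sigma(t)$ is $A_\circ$-parallel and $q(0)=1$. Along it, $\varpi_+=\bar q\dot q$, $\varpi_-=0$ and $\zeta=0$. So Theorem~\ref{thm:transport}, \eqref{eq:K} and \eqref{eq:iota} give
\begin{equation}\label{eq:par}
\nab_t\,\iota(\bar q(t)Y)=O(\lambda^{1/3})\qquad\text{for }Y\in V .
\end{equation}

To prove \eqref{eq:commute}, keep $x,\fr,\sigma$ fixed and take $q(t)=\exp(\pi te_1)$. The path ends at $(x,\fr_{1,-1},\sigma)$, so it determines a loop of instantons. Let $T$ be the holonomy of $\nab$ around this loop. At the endpoint, $\iota$ equals $\iota_p$ on $W$ and $-\iota_p$ on $W^\perp$. By \eqref{eq:par}, $T$ is therefore asymptotic to $-1$ on $\iota W$ and to $+1$ on $\iota(W^\perp)$.

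Next let $Z_0\in\tau_+$ be a unit vector orthogonal to $\iota V$, depending on $\lambda$, and let $Z_t$ be its parallel transport. By \eqref{eq:par}, $\iota^*Z_t\to0$. So by Lemma~\ref{lem:limit}, $\lambda\|Z_t\|_4$ is uniformly bounded and tends to zero for each $t$. Since $v=0$, formula \eqref{eq:conn} and Lemmas~\ref{lem:linear} and~\ref{lem:velocity} give
\[
\|\dot Z\|_2\leq C(\|\gamma\|_4+\|X^-\|_2)\|Z\|_4\leq C\lambda\|Z\|_4 .
\]
Hence $\|Z_1-Z_0\|_2\to0$, when the bundles are identified by parallel transport for $\mathbb A$. The loop itself is closed by the identity of $E_{k-\ell}$ over $M\setminus\{x\}$. These two identifications differ by $O(\lambda^2s^{-2})$, since $\mathbb A(\partial_t)=\chi_0B_\lambda(\dot z)$ and $|\dot z|\leq Cr$. Their effects on $Z_1$ thus differ in $L^2$ by at most $C\|\lambda^2s^{-2}\|_4\|Z_1\|_4\leq C\lambda\|Z_1\|_4\to0$. We conclude that
\[
T=1-2\iota\pi_W\iota^*+o(1).
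\]
As $J$ commutes with $T$, this proves \eqref{eq:commute}.

Since $J_W$ is skew, we may write $J_W(cY_0)=(uc+cu')Y_0$, with $u,u'\in\Im\HH$ depending on $\lambda$ and $p$. It remains to show that $u'\to0$. By \eqref{eq:sym}, $u'(p')=\bar q\,u'(p)\,q$. Along a path as in \eqref{eq:par}, $J_W$ is conjugated by a left multiplication, up to $o(1)$. So $u'$ is constant along it, up to $o(1)$. Take any loop in $M$ based at $x$, and let the unit quaternion $h$ represent the holonomy of $A_\circ$ around it. By choosing $q(t)$ suitably, we lift the loop to such a path from $p$ to a point $(x,\fr_{h,q'},\sigma h)$. Therefore $u'(p)=\bar h\,u'(p)\,h+o(1)$. Every limit of $u'(p)$ is thus an element of $\Gg$ fixed by the holonomy group of $A_\circ$. It vanishes because $d_{A_\circ}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix $p_0\in\PP$ over $x_0$, and a sequence $\lambda\to0$ along which $u_\lambda(p_0)$ converges. Its limit is a positive complex structure $I$ on $T_{x_0}M$. We show that $I$ is fixed by the holonomy of $\nabla^+$.

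The fibres of $\PP\to M$ are connected, so any smooth loop based at $x_0$ lifts to a loop $p(t)$ based at $p_0$. Let $\eta(t)\in\Im\HH$ represent a $\nabla^+$-parallel section of $\Lambda^+$ along it, so that $\dot\eta+[\varpi_+,\eta]=0$. Fix a unit vector $Y\in W$ and put
\[
\Phi(t)=(J\iota Y,\iota(\eta Y)).
\]
By \eqref{eq:Ju}, $\Phi(t)=\IP{u,\eta(t)}+o(1)$ for each $t$, where $u=u_\lambda(p(t))$.

Put $N=(\varpi_++K)Y_\lambda$. It is bounded in $L^2$ by \eqref{eq:K}, and $(N,Y_\lambda)=0$ because $\varpi_++K$ is skew. Since $K$ commutes with $\eta$, Theorem~\ref{thm:transport} gives
\[
\nab_t(\iota Y)=\Pi N+o(1),\qquad\nab_t(\iota(\eta Y))=\Pi(\eta N)+o(1).
\]
Thus $\dot\Phi$ is uniformly bounded. Using that $J$ is parallel and skew, together with \eqref{eq:Ju} and \eqref{eq:iota}, we find for each $t$
\[
\dot\Phi=-(N,u\eta Y_\lambda)+(uY_\lambda,\eta N)+o(1)=-(N,(u\eta+\eta u)Y_\lambda)+o(1).
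\]
The quaternion $u\eta+\eta u$ is real, so $\dot\Phi\to0$. By dominated convergence, $\IP{I,\eta(1)}=\IP{I,\eta(0)}$. As $\eta(0)$ is arbitrary, $I$ is fixed by the holonomy of the loop. Hence $I$ extends to a $\nabla^+$-parallel positive complex structure on $M$.

Given two anticommuting structures on $\M_k$, use the same sequence $\lambda\to0$ for both. By \eqref{eq:Ju}, the two limits anticommute at $x_0$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\M_k$ is nonempty by Proposition~\ref{prop:glue}, and (b) implies (a) by \cite[\S4.3]{BCG}. If (a) holds, apply Theorem~\ref{thm:one} to $H$ and to $-H$. We obtain positive complex structures $I_\pm$ on $M$ with $\nabla^\pm I_\pm=0$, and these define the structure required in (b).
\end{proof}

Combining Theorem~\ref{thm:one} with the results of \cite{It,LT,MV} in the other direction, we obtain the following.

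\begin{corollary}
Suppose that $\M_{k-\ell}$ is nonempty. Then $(g_{red},H_{red})$ is strong KT, strong HKT or generalized hyper-K\"ahler if and only if $(g,H)$ has the same property with positive complex structures. In particular, taking $H=0$, the $L^2$ metric on $\M_k$ is K\"ahler, or hyper-K\"ahler, if and only if $g$ is so compatibly with the orientation.
\end{corollary}

\begin{remark}
The proof uses $J$ only near the glued instantons, which leave every compact subset of $\M_k$ as $\lambda\to0$. So if (b) fails, then (a) fails even on the complement of any compact subset.
\end{remark}

The next example shows that the hypothesis cannot be weakened to $\M_k\neq\emptyset$, for any $G$.

\begin{example}\label{ex:sharp}
Let $(\Sigma,g_\Sigma)$ be a closed oriented hyperbolic surface. On $M=\Sigma\times S^2$ take $H=0$ and $g=f^2g_\Sigma+g_{S^2}$, where $f$ is a positive function on $S^2$. Choose $g_{S^2}=d\rho^2+\sinh^2\!\rho\,d\vartheta^2$ and $f=\cosh\rho$ on some disc. Over this disc $g$ has constant curvature $-1$, so $g$ has no parallel complex structure.

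For the trivial bundle, $\M_0$ consists of the irreducible flat connections, all of which come from $\Sigma$. They are regular, because $H^2(M,\Gg_E)=H^2(\Sigma,\Gg_E)\oplus H^0(\Sigma,\Gg_E)=0$. Harmonic 1-forms on $\Sigma$ pull back to harmonic 1-forms on $M$, and their squared norms are multiplied by the area of $S^2$. So $\M_0$ is a rescaled copy of the moduli space of irreducible flat connections on $\Sigma$, which is K\"ahler \cite{AB}.
\end{example}

\subsection{Structures of odd type}

\begin{corollary}\label{cor:odd}
Let $(g,I_+,I_-)$ be an odd generalized K\"ahler structure on $M$ with $H\neq0$. Orient $M$ by $I_+$, and suppose that the surface $(M,I_+)$ has no nonzero anticanonical section. If $\M_{k-\ell}$ is nonempty, then $(\M_k,g_{red},H_{red})$ is not generalized K\"ahler.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:main} gives a $\nabla^-$-parallel positive complex structure $I$, and $(g,I_+,I)$ is generalized K\"ahler. By \cite{Hi}, $[I_+,I]g^{-1}$ is the real part of a holomorphic bivector field on $(M,I_+)$, so it vanishes. Commuting unit imaginary quaternions agree up to sign, so $I=\pm I_+$. Then $I_+$ is parallel for both Bismut connections. A Hermitian connection with skew torsion is unique, so $H=0$, a contradiction.
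\end{proof}

\subsection{Example: An Inoue surface}

Let $P\in SL(3,\Z)$ have characteristic polynomial $t^3-t^2-1$. This has one real root, greater than $1$, and two non-real roots. So the mapping torus $M$ of $P$ acting on $T^3$ underlies an Inoue surface \cite{In}. This surface has $b_1=1$ and $b_2=0$, and contains no curves. A nonzero anticanonical section would therefore trivialize the canonical bundle, which is impossible when $b_2=0$. By \cite[Theorem~1]{AG}, there are odd generalized K\"ahler structures on $M$ with $I_+$ the given complex structure. They have $H\neq0$, since $b_1$ is odd.

We construct a regular flat $SU(2)$ connection on $M$. Since $\det(P+1)=3$, there is a character $\epsilon$ of $\Z^3$ of order three with $\epsilon\circ P=\epsilon^{-1}$. Regard it as taking values in $\R+\R e_1\subset\HH$, and extend it to $\pi_1M=\Z^3\rtimes\Z$ by sending the generator of $\Z$ to $e_2$. The adjoint local system is the sum of $\R e_2+\R e_3$ and $\R e_1$. On the first summand $\Z^3$ acts by $\epsilon^2\neq1$, so this summand is acyclic on $T^3$ and hence on $M$. The second is trivial on $T^3$ and has monodromy $-1$ around the base circle. It is acyclic by the Wang sequence, because $-1$ is not an eigenvalue of $P$ on $H^\bullet(T^3,\R)$.

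Thus $\M_0$ is nonempty, and Corollary~\ref{cor:odd} applies for every $k\geq1$. For each of these odd generalized K\"ahler structures, the moduli space of $SU(2)$ instantons of any charge $k\geq1$ is nonempty, has dimension $8k$, and is strong KT by \cite{LT}, but its reduced generalized metric is not generalized K\"ahler.

\end{document}
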